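\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\bbone}{\mathbf{1}}

\begin{document}

\title{A Short Proof of the Convergence of the\\ Multiscale Loop Vertex Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multiscale loop vertex expansion (MLVE) of Gurau and Rivasseau writes the free energy of a renormalized
quartic vector model as a series over two level trees. We give a short proof of their theorem that this series
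converges absolutely, uniformly in the ultraviolet cutoff. Up to an additive constant, each vertex of the
expansion is the characteristic function of a real random variable. The intermediate fields can therefore be
integrated exactly, and they leave a factor of modulus at most one. Gram's inequality and Cayley's formula do the rest.
The hard core constraint between slices is not used in the bounds, and one estimate covers real and complex
couplings in a closed half disk containing the original Borel disk.
\end{abstract}

\section{Introduction}

The loop vertex expansion \cite{Riv07} replaces the divergent sum over the Feynman graphs of a quartic model by
a convergent sum over trees, using an intermediate field and the forest formula of \cite{BK,AR}.
Gurau and Rivasseau \cite{GR} extended it to models which need renormalization. Their multiscale loop vertex
expansion (MLVE) is indexed by trees with two kinds of edges, Bosonic and Fermionic. They proved its absolute
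convergence, uniformly in the ultraviolet cutoff, for a vector model with propagator $1/p$. The existence of the
free energy of this model at small coupling is elementary. The content of the theorem is the convergence
of this particular series.

The vector model has remained the basic example of the method \cite{GRS,Riv16}, which has since been applied to
$\phi^4_2$ \cite{RW,Riv26}, to tensor field theories \cite{DR,RV} and to other vector models \cite{ELT}.
An inductive simplification of the single scale expansion was given in \cite{Zhao} for $\phi^4_1$, which needs no
renormalization. For the series of \cite{GR} we know of no earlier convergence proof other than the original one.

That proof expands the derivatives of each vertex by the Fa\`a di Bruno formula. This produces powers of the
intermediate field, whose Gaussian moments cost a factor of order $k^k$ for a Bosonic block of $k$ vertices.
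The loss is recovered from a hard core constraint: the vertices of a block lie in distinct slices, which yields a
decay $M^{-k^2/4}$, where $M$ is the ratio between successive scales. The blocks are then summed according to their
sizes. Complex couplings require a second argument, based on a contour rotation.

In this paper we show that the loss can be avoided. We keep the same series, but write each vertex as a
characteristic function and integrate the intermediate fields \emph{before} taking absolute values. What remains is
bounded by a product of moments of independent random variables, one for each vertex, and none of the steps just
listed is needed.

The ingredients have precedents. In \cite[Section 3.5]{GR} the original fields are restored in order to bound
a block with a single vertex; we do this for every block, with an independent copy of the fields at each vertex.
Gurau and Krajewski \cite[Appendix D]{GK} integrate the replicas explicitly in the single scale expansion of a
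vector model. Bounding an interpolated pair interaction by stability and then summing over trees is the classical
approach to the Mayer series \cite{BF,Bry}, and Gram's inequality is standard in Fermionic tree
expansions \cite{Les,AR2}. Our contribution is the observation that these tools suffice for the MLVE of this model.

Section \ref{sec:model} defines the model and the series and states the theorem. Section \ref{sec:proof} proves the
convergence. The appendix recalls the forest formula and checks that the sum of the series is the free energy.

\section{The Model}\label{sec:model}

Fix integers $M\ge2$ and $1\le j_{\min}\le j_{\max}$. The slices are the integer intervals
$I_j=[M^{j-1},M^j-1]$, for $j\in\cS=\{j_{\min},\dots,j_{\max}\}$. They cover the indices from
$p_0=M^{j_{\min}-1}$ to $N=M^{j_{\max}}-1$. Let $\phi_p$ be independent complex Gaussian variables with densities
$\frac p\pi e^{-p|\phi_p|^2}$, and write $\E$ for expectation. The Wick ordered square of the field in slice $j$
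and the renormalized partition function are
\[
 Q_j=\sum_{p\in I_j}\Bigl(|\phi_p|^2-\frac1p\Bigr),\qquad
 Z(\lambda,N)=\E\exp\Bigl[-\frac{\lambda^2}{2}\Bigl(\sum_{j\in\cS}Q_j\Bigr)^2\Bigr].
\]
Throughout, $\lambda$ belongs to the closed double sector $\Sigma=\{\lambda\in\mathbb{C}:\Re\lambda^2\ge0\}$.
Since $|\phi_p|^2$ is exponentially distributed with mean $1/p$,
\begin{equation}\label{eq:laplace}
 \E\,e^{tQ_j}=\prod_{p\in I_j}\frac{e^{-t/p}}{1-t/p}\quad(\Re t<M^{j-1}),\qquad
 \E\,Q_j^2=\sum_{p\in I_j}\frac1{p^2}\le\frac{2}{M^{j-1}} .
\end{equation}
The vertices of the MLVE are the following functions of a real intermediate field $\sigma$:
\begin{equation}\label{eq:vertex}
 W_j(\sigma)=\prod_{p\in I_j}\frac{e^{-\imath\lambda\sigma/p}}{1-\imath\lambda\sigma/p}\;-\;1 .
\end{equation}

The terms of the expansion are built from the following objects.
\begin{itemize}
\item A \emph{two level tree} $\cJ=(\cF_B,\cF_F)$ on $\{1,\dots,n\}$ is a spanning tree whose edges are divided
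into a Bosonic forest $\cF_B$ and a Fermionic forest $\cF_F$, either of which may be empty. The connected
components of $\cF_B$, including isolated vertices, are the \emph{blocks}. We write $\cB(a)$ for the block of the
vertex $a$ and $d_a$ for its degree in $\cF_B$.

\item Each vertex $a$ carries a slice $j_a\in\cS$, and each edge $\ell$ carries a parameter $w_\ell\in[0,1]$.
We write $\int dw$ for the integral over all these parameters.

\item $X_{ab}$ is the smallest parameter on the path from $a$ to $b$ in $\cF_B$. It is $1$ if $a=b$, and $0$ if there is
no such path. The matrix $Y_{\cB\cB'}$ is defined by the same rule from the edges of $\cF_F$, after each block has
been contracted to a point.
\end{itemize}
The matrices $X$ and $Y$ are positive semidefinite. Indeed, each is the average over $t\in(0,1)$ of the
indicator matrix of the equivalence relation ``joined by a path on which all $w_\ell>t$''.

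Let $d\nu_X$ be the centered Gaussian measure on $\mathbb{R}^n$ with covariance $X$. The Bosonic amplitude is
\begin{equation}\label{eq:AB}
 A_B=\int d\nu_X(\sigma)\prod_{a=1}^n W_{j_a}^{(d_a)}(\sigma_a).
\end{equation}
For $\lambda\in\Sigma$ and real $\sigma$ we have $|1-\imath\lambda\sigma/p|\ge1/\sqrt2$. Hence
$|W_j^{(d)}(\sigma)|\le Ce^{C|\sigma|}$, where $C$ depends only on $M$, $j$, $d$ and an upper bound for $|\lambda|$.
Every integral of the form \eqref{eq:AB} is therefore continuous on $\Sigma$ and holomorphic in its interior.
We make no other use of this crude bound.

Next, introduce Grassmann variables $\chi^\cB_j,\bar\chi^\cB_j$ for each block and each slice, and abbreviate
$\chi_a=\chi^{\cB(a)}_{j_a}$, $\bar\chi_a=\bar\chi^{\cB(a)}_{j_a}$. Let $d\mu_Y$ be the normalized Grassmann Gaussian
measure with covariance $Y\otimes\Id_\cS$, so that
\begin{equation}\label{eq:wick}
 \int d\mu_Y\;\prod_{r=1}^m\chi^{\cB_r}_{k_r}\bar\chi^{\cB'_r}_{k'_r}
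 =\det\bigl(Y_{\cB_r\cB'_s}\,\delta_{k_rk'_s}\bigr)_{1\le r,s\le m}.
\end{equation}
The Fermionic amplitude is
\begin{equation}\label{eq:AF}
 A_F=\int d\mu_Y\Bigl(\prod_{(a,b)\in\cF_F}\Delta_{ab}\Bigr)\prod_{a=1}^n\chi_a\bar\chi_a,\qquad
 \Delta_{ab}=\delta_{j_aj_b}\Bigl(\frac{\partial}{\partial\bar\chi_a}\frac{\partial}{\partial\chi_b}
 +\frac{\partial}{\partial\bar\chi_b}\frac{\partial}{\partial\chi_a}\Bigr).
\end{equation}
The MLVE is the series
\begin{equation}\label{eq:mlve}
 \sum_{n\ge1}L_n,\qquad
 L_n=\frac1{n!}\sum_{\cJ}\;\sum_{j_1,\dots,j_n\in\cS}\int dw\;A_B\,A_F .
\end{equation}
This is, term by term, the series at the end of \cite[Section 2]{GR}, with its Bosonic and Fermionic integrals
written separately.\footnote{The slice sums in that display are printed as starting from $1$. They start from
$j_{\min}$ in the formula for $Z$ which precedes it and throughout the proof in \cite{GR}.}
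Our result is the following.

\begin{theorem}\label{thm:main}
Let $M\ge2$, $j_{\min}\ge1$ and
\[
 \cD=\Bigl\{\lambda\in\mathbb{C}\;:\;\Re\lambda^2\ge0,\quad|\lambda|\le\frac{\sqrt{p_0}}{100}\Bigr\}.
\]
For all $\lambda\in\cD$, all $n\ge1$ and all $j_{\max}$,
\begin{equation}\label{eq:main}
 \frac1{n!}\sum_{\cJ}\;\sum_{j_1,\dots,j_n\in\cS}\int dw\;|A_B\,A_F|
 \;\le\;\Bigl(\frac{60\,|\lambda|}{\sqrt{p_0}}\Bigr)^n\le\Bigl(\frac35\Bigr)^n .
\end{equation}
Thus the series \eqref{eq:mlve} converges absolutely, uniformly in $j_{\max}$ and in $\lambda\in\cD$. Its sum is
$\log Z(\lambda,N)$. As $j_{\max}\to\infty$, this sum converges uniformly on $\cD$ to a function which is
holomorphic in the interior of $\cD$.
\end{theorem}

If $j_{\min}\ge3$ and $M\ge10^8$, then $p_0\ge10^{16}$, so $\cD$ contains every $\lambda\in\Sigma$ with
$|\lambda|\le10^6$. In particular we recover both main theorems of \cite{GR}.

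\begin{cor}[{\cite[Theorems 2.1 and 2.2]{GR}}]
For $j_{\min}\ge3$ and $M\ge10^8$, the series \eqref{eq:mlve} converges absolutely and uniformly in $j_{\max}$
when $\lambda\in[-1,1]$, and also when $\lambda=|\lambda|e^{\imath\gamma}$ with $|\lambda|^2<\cos2\gamma$.
\end{cor}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Subsection \ref{sub:count} bounds a weighted sum over two level trees. Subsections \ref{sub:fermi} and
\ref{sub:boso} show that the amplitudes are bounded by exactly these weights, and subsection \ref{sub:final}
sums over the slices. We set $d_a^+=\max(d_a,1)$.

\subsection{Counting two level trees}\label{sub:count}

\begin{lemma}\label{lem:count}
For $n\ge1$ and $x_1,\dots,x_n\ge0$,
\[
 \frac1{n!}\sum_{\cJ}2^{|\cF_F|}\prod_{a=1}^nx_a^{d_a^+}\;\le\;\prod_{a=1}^n\bigl(3x_a\,e^{1+x_a}\bigr).
\]
\end{lemma}

\begin{proof}
The case $n=1$ is clear. For $n\ge2$, let $D_a$ be the degree of $a$ in the tree $\cT=\cF_B\cup\cF_F$.
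Since $1\le d_a^+\le D_a$, we have $x_a^{d_a^+}\le x_a(1+x_a)^{D_a-1}$, and this bound depends only on $\cT$.
For fixed $\cT$, the sum of $2^{|\cF_F|}$ over all subsets $\cF_F$ of its edges is $3^{n-1}$. Finally, Cayley's
formula $\sum_\cT\prod_ay_a^{D_a-1}=(\sum_ay_a)^{n-2}$ \cite[Chapter 5]{Sta} gives
\[
 \sum_\cT\prod_a(1+x_a)^{D_a-1}=\Bigl(\sum_a(1+x_a)\Bigr)^{n-2}\le(n-2)!\,\prod_ae^{1+x_a}.\qedhere
\]
\end{proof}

\subsection{The Grassmann Gaussian integral}\label{sub:fermi}

The next bound is also in \cite[Section 3.2]{GR}. We obtain it from Gram's inequality, which states that
$|\det(\langle u_r,v_s\rangle)_{r,s}|\le\prod_r\|u_r\|\,\|v_r\|$ for vectors in a Euclidean space.

\begin{lemma}\label{lem:fermi}
$|A_F|\le2^{|\cF_F|}$.
\end{lemma}

\begin{proof}
Expand the product of the $\Delta_{ab}$ in \eqref{eq:AF} into $2^{|\cF_F|}$ terms. Each term sends
$\prod_a\chi_a\bar\chi_a$ either to zero or, up to sign, to a monomial of the form in \eqref{eq:wick}. The integral of this
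monomial is a minor of $Y\otimes\Id_\cS$. This matrix is positive semidefinite with unit diagonal, so it is the
Gram matrix of a family of unit vectors. Its minors thus have modulus at most $1$.
\end{proof}

\subsection{The Bosonic Gaussian integral}\label{sub:boso}

Given $j_1,\dots,j_n$, let $q_1,\dots,q_n$ be \emph{independent} real random variables, with $q_a$ distributed
as $Q_{j_a}$. They are taken independent even when some slices coincide. All their moments are finite.

\begin{lemma}\label{lem:boso}
For every $\lambda\in\Sigma$,
\[
 |A_B|\le\E\prod_{a=1}^n|\lambda q_a|^{d_a^+}.
\]
\end{lemma}

\begin{proof}
As $X$ vanishes between different blocks, $A_B=\prod_\cB A(\cB)$, where $A(\cB)$ is the integral \eqref{eq:AB}
restricted to the vertices of $\cB$. Suppose first that $\lambda$ is real. By \eqref{eq:laplace} and \eqref{eq:vertex},
\begin{equation}\label{eq:fourier}
 W_j(\sigma)=\E\bigl[e^{\imath\lambda\sigma Q_j}-1\bigr],\qquad
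 W_j^{(d)}(\sigma)=\E\bigl[(\imath\lambda Q_j)^d\,e^{\imath\lambda\sigma Q_j}\bigr]\quad(d\ge1).
\end{equation}
Insert this at each vertex $a$, using the variable $q_a$. By Fubini's theorem we may integrate over $\sigma$ first,
and this integral is the Fourier transform of a Gaussian measure. A vertex has $d_a=0$ exactly when it is alone in
its block, so
\begin{equation}\label{eq:key}
 A(\cB)=
 \begin{cases}
 \E\bigl[e^{-\lambda^2q_a^2/2}-1\bigr] & \text{if }\cB=\{a\},\\[2mm]
 \displaystyle\E\Bigl[e^{-\frac{\lambda^2}{2}\sum_{a,b\in\cB}X_{ab}q_aq_b}\prod_{a\in\cB}(\imath\lambda q_a)^{d_a}\Bigr]
 & \text{if }|\cB|\ge2 .
 \end{cases}
\end{equation}

Since $X$ is positive semidefinite and the $q_a$ are real, the exponentials in \eqref{eq:key} have modulus at most $1$
for all $\lambda\in\Sigma$. The right hand side is therefore continuous on $\Sigma$ and holomorphic in its
interior, as is the left hand side. Each of the two components of the interior contains a real half line,
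so \eqref{eq:key} holds on all of $\Sigma$.

For $|\cB|\ge2$ we bound the exponential by $1$ and get $|A(\cB)|\le\E\prod_{a\in\cB}|\lambda q_a|^{d_a}$.
For $\cB=\{a\}$ we use $|e^{-z}-1|\le\min(2,|z|)\le\sqrt{2|z|}$, valid for $\Re z\ge0$, and get
$|A(\cB)|\le\E|\lambda q_a|$. Multiplying over the blocks proves the lemma.
\end{proof}

\subsection{The final bound}\label{sub:final}

The bounds of Lemmas \ref{lem:fermi} and \ref{lem:boso} do not depend on $w$, and $\int dw\,1=1$. Apply
Lemma \ref{lem:count} under the expectation, with $x_a=|\lambda q_a|$. By independence, both the expectation and the sum
over slices factorize over the vertices. The left hand side of \eqref{eq:main} is thus at most $K^n$, where
\[
 K=3e\sum_{j\ge j_{\min}}\E\bigl[\,|\lambda Q_j|\,e^{|\lambda Q_j|}\bigr].
\]

It remains to estimate $K$ for $\lambda\in\cD$. We have $2|\lambda|/p\le1/2$ for all $p\ge p_0$, and
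$e^{-u}/(1-u)\le e^{u^2}$ for real $|u|\le1/2$. Hence \eqref{eq:laplace} gives
\[
 \E\,e^{2|\lambda Q_j|}\le\E\,e^{2|\lambda|Q_j}+\E\,e^{-2|\lambda|Q_j}
 \le2\exp\Bigl(4|\lambda|^2\sum_{p\in I_j}\frac1{p^2}\Bigr)\le2e^{8|\lambda|^2/p_0}\le2.01 .
\]
By the Cauchy--Schwarz inequality and the bound on $\E\,Q_j^2$ in \eqref{eq:laplace},
\[
 K\le3e\,|\lambda|\sum_{j\ge j_{\min}}\sqrt{\frac{4.02}{M^{j-1}}}
 \le\frac{3e\sqrt{4.02}}{1-2^{-1/2}}\;\frac{|\lambda|}{\sqrt{p_0}}\le\frac{60\,|\lambda|}{\sqrt{p_0}} .
\]
This proves \eqref{eq:main}, and with it the uniform absolute convergence of the series.

The individual terms of \eqref{eq:mlve} do not depend on $j_{\max}$, which only limits the range of the slice sums.
The majorants given by Lemmas \ref{lem:fermi} and \ref{lem:boso} increase with $|\lambda|$, and we have just shown that
at $|\lambda|=\sqrt{p_0}/100$ they are summable over all $n$, $\cJ$ and $j_a\ge j_{\min}$. By the Weierstrass test,
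the sum converges uniformly on $\cD$ as $j_{\max}\to\infty$. Both the sum and its limit are continuous on $\cD$ and
holomorphic in its interior. The sum is identified with $\log Z(\lambda,N)$ in Appendix \ref{app:forest}. \qed

\section{Conclusion}

The difference between the two proofs can be seen on a leaf of a Bosonic tree, for real $\lambda$.
Differentiating \eqref{eq:vertex} and bounding each factor, as in \cite{GR}, gives
$|W_j'(\sigma)|\le\lambda^2|\sigma|\,\E\,Q_j^2$. Formula \eqref{eq:fourier} gives instead
$|W_j'(\sigma)|\le|\lambda|\,(\E\,Q_j^2)^{1/2}$. The second bound keeps only half of the power counting, but it is
still summable over the slices and it does not grow with $\sigma$. No large Gaussian moments appear, so the hard
core constraint has nothing to compensate.

The argument uses the fact that the renormalized interaction is the square of a real random variable, and it
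stays in the half plane $\Re\lambda^2\ge0$. We do not claim that the hard core constraint can be dispensed with in
models such as $\phi^4_2$, where Wick ordering destroys the positivity of the interaction.

\section*{Appendix}
\appendix

\section{The Forest Formula}\label{app:forest}

For completeness we check that the sum of \eqref{eq:mlve} is $\log Z$. The algebra is that of
\cite[Section 2]{GR}, and it is not used in the proof of convergence.

Consider the convex set of real positive semidefinite $n\times n$ matrices with unit diagonal, with coordinates
$X_{ab}$, $a<b$. Let $\bbone$ be the matrix whose entries are all $1$.

\begin{theorem}[Forest formula \cite{BK,AR}; see \cite{Riv16} for this form]
Let $f$ be smooth in the interior of this set, and suppose that $f$ and all its derivatives extend continuously to the
boundary. Then
\[
 f(\bbone)=\sum_{\cF}\int dw\;\Bigl(\prod_{(a,b)\in\cF}\frac{\partial}{\partial X_{ab}}\Bigr)f\,\bigl(X^\cF(w)\bigr).
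\]
Here $\cF$ runs over all forests on $\{1,\dots,n\}$, and $X^\cF(w)$ is given by the smallest parameter rule of
Section \ref{sec:model}.
\end{theorem}

Let $\lambda\in\cD$ be real, let $d\nu$ be the standard Gaussian measure on $\mathbb{R}$, and consider the polynomial
\begin{align*}
 G(z)&=\int d\nu(\sigma)\prod_{j\in\cS}\bigl(1+zW_j(\sigma)\bigr)\\
 &=\sum_{n\ge0}\frac{z^n}{n!}\sum_{j_1,\dots,j_n\in\cS}\det(\delta_{j_aj_b})\int d\nu(\sigma)\prod_{a=1}^nW_{j_a}(\sigma).
\end{align*}
The second equality holds because the determinant is $1$ when the $j_a$ are distinct and $0$ otherwise.
By \eqref{eq:fourier} and the independence of the $Q_j$, we have $G(1)=Z(\lambda,N)$.

The last integral is $f(\bbone)$, where $f(X)=\int d\nu_X\prod_aW_{j_a}(\sigma_a)$. A derivative
$\partial/\partial X_{ab}$ inserts $\partial_{\sigma_a}\partial_{\sigma_b}$ in this integral, and all the
$W_j^{(d)}$ are bounded by \eqref{eq:fourier}. The forest formula thus applies and gives
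$f(\bbone)=\sum_{\cF_B}\int dw\,A_B$.

Now fix $\cF_B$. By \eqref{eq:wick}, $\det(\delta_{j_aj_b})$ is the value at $Y=\bbone$ of the polynomial
$h(Y)=\int d\mu_Y\prod_a\chi_a\bar\chi_a$. We apply the forest formula to $h$, on the set of blocks. A derivative
$\partial/\partial Y_{\cB\cB'}$ inserts the operator
\[
 \sum_{j\in\cS}\Bigl(\frac{\partial}{\partial\bar\chi^{\cB}_j}\frac{\partial}{\partial\chi^{\cB'}_j}
 +\frac{\partial}{\partial\bar\chi^{\cB'}_j}\frac{\partial}{\partial\chi^{\cB}_j}\Bigr).
\]
On $\prod_a\chi_a\bar\chi_a$ and its derivatives, this operator acts as $\sum_{a\in\cB,\,b\in\cB'}\Delta_{ab}$.
This is clear when the slices within each block are distinct, and otherwise the monomial is zero.
A forest on the blocks, together with a choice of end vertices for each of its edges, is the same as a set $\cF_F$ of new
edges such that $\cF_B\cup\cF_F$ is a forest. Hence $\det(\delta_{j_aj_b})=\sum_{\cF_F}\int dw\,A_F$.

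The coefficient of $z^n$ in $G$ is therefore given by the formula for $L_n$, except that $\cF_B\cup\cF_F$ may be any
forest. The weight $\sum_{j_1,\dots,j_n}\int dw\,A_BA_F$ is invariant under relabeling of the vertices.
It also factorizes over the components of $\cF_B\cup\cF_F$, since $X$ and $Y$ vanish between components and all the
Grassmann factors are even. The exponential formula \cite[Chapter 5]{Sta} then gives
\[
 G(z)=\exp\sum_{n\ge1}L_nz^n
\]
as formal power series. By \eqref{eq:main} the series in the exponent converges for $|z|<5/3$, so we may set $z=1$
and obtain $Z(\lambda,N)=\exp\sum_nL_n$ for real $\lambda\in\cD$. Both sides are continuous on $\cD$ and holomorphic
in its interior, so the identity holds on all of $\cD$. Finally $|\sum_nL_n|\le3/2<\pi$, so the sum is the
principal logarithm of $Z(\lambda,N)$.

\end{document}
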